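\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=3.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}

\title{Real zeros, upper envelopes, and sums of sigmoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a sum of $n$ sigmoids with comparable slopes has $O(n^3\log n)$ real zeros, and that $O(n)$ is false. It follows from the second result that the growth rate proposed by Bianchini and Scarselli for the topology of shallow neural networks fails in every input dimension.
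\end{abstract}

\maketitle

\section*{Introduction}

By Laguerre's version of \emph{Descartes' rule of signs}, a nonzero real exponential sum $c_0+\sum_{j=1}^n c_je^{a_jx}$ has at most $n$ real zeros. The bound does not depend on the arithmetic of the exponents $a_j$, which may be arbitrary real numbers.

\medskip

Much less is known if the exponential is replaced by the \emph{sigmoid} $\sigma(x)=e^x/(1+e^x)$. By a \emph{sum of $n$ sigmoids} we mean a function
\[
 f(x)\ =\ c_0+\sum_{j=1}^n c_j\,\sigma(a_jx+b_j)
\]
with real parameters. Since $\sigma(-x)=1-\sigma(x)$, we always take the \emph{slopes} $a_j$ to be positive. Since $\tanh x=2\sigma(2x)-1$, the hyperbolic tangent leads to the same functions. They are the functions computed by neural networks with one input and one hidden layer.

If all slopes are equal, then $f$ is a rational function of degree at most $n$ in a single exponential, so it has at most $n$ zeros unless it vanishes identically. In general, clearing denominators produces $2^n$ exponentials, and Descartes' rule gives the bound $2^n-1$. To our knowledge, no subexponential bound was known, even for slopes confined to an interval such as $[1,2]$.

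\medskip

The question makes sense for any number $m$ of inputs. For a \emph{shallow network}
\begin{equation}\label{eq:network}
 F(\mathbf x)\ =\ c_0+\sum_{j=1}^n c_j\,\sigma(\mathbf a_j\cdot\mathbf x+b_j)\qquad(\mathbf x\in\R^m),
\end{equation}
one asks for the sum of the Betti numbers of the region $\{F\geq0\}$. Bianchini and Scarselli \cite{BS} put forward the principle that with a single hidden layer this sum is polynomial in the width, of order $O(n^m)$, whereas it can be exponential for deep networks. They prove a polynomial bound when $\sigma$ is replaced by the arctangent. For the hyperbolic tangent, their upper bound is exponential.

\medskip

We prove two results on this problem. First, the order $O(n^m)$ is false for sigmoids, for every $m\geq1$. In particular, sums of sigmoids obey no linear analogue of Descartes' rule, even if their slopes are almost equal. Second, they do obey a polynomial one: if the ratio of any two slopes is at most $K$, then there are $O(Kn^3\log(2Kn))$ real zeros. Nothing is assumed about the $b_j$ and the $c_j$, or about the size and the arithmetic nature of the slopes.

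We have not been able to remove the factor $K$. Thus the existence of a polynomial bound is settled here for one input and polynomially bounded $K$, but not for unrestricted slopes; cf.\ Remark~\ref{rem:open}.

\medskip

Both proofs follow the size of $f$ along the real axis, as one does when reading off roots from a Newton polygon. For the lower bound, we arrange that $\log|f|$ imitates the upper envelope of a family of line segments. For the upper bound, we must control cancellation between the summands. Here we use that each summand is periodic in the imaginary direction.

\subsection*{Content overview}
Section~\ref{sec:statements} contains the precise statements, together with applications to products of binomials and to exchange economies. In section~\ref{sec:growth}, we turn periodicity into a growth estimate. This estimate is used in section~\ref{sec:zeros} to prove the upper bound, Theorem~\ref{thmA}. The construction behind the lower bound, Theorem~\ref{thmC}, is given in section~\ref{sec:envelopes}.

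\section{Statement of the main results}\label{sec:statements}

\subsection*{Rational exponential sums}

Our upper bound holds for the following class of meromorphic functions.

\begin{df}\label{def:sum}
A \emph{rational exponential sum} with $n\geq1$ terms is an expression
\[
 f(z)\ =\ \sum_{j=1}^n e^{\lambda_jz}R_j(e^{a_jz})
\]
with $\lambda_j\in\R$, $a_j>0$ and $R_j\in\C(T)$. Let $d_j\geq1$ be an integer that bounds the degrees of the numerator and the denominator of $R_j$. We put
\[
 a=\min_j a_j,\qquad d=\sum_j d_j,\qquad \Delta=\frac1a\Big(\sum_j d_ja_j+\max_j|\lambda_j|\Big).
\]
\end{df}

Note that $n\leq d\leq\Delta$, and that these numbers do not change if $z$ is rescaled.

\begin{thmA}\label{thmA}
There is an absolute constant $C$ with the following property. If a rational exponential sum does not vanish identically, then it has at most
\[
 C\,n\,d\,\Delta\log(2\Delta)
\]
zeros, counted with multiplicities, in any closed horizontal strip of height $2/a$.
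\end{thmA}

The proof occupies sections~\ref{sec:growth} and~\ref{sec:zeros}.

\begin{rem}
For strips, the dependence on $\Delta$ is optimal up to the logarithm. Indeed, for $K>1$ the sum $e^z+e^{Kz}$ has $n=d=2$ and $\Delta=K+1$, and it has at least $(K-1)/\pi-1$ zeros in every horizontal strip of height $2$.
\end{rem}

\subsection*{A polynomial rule for sums of sigmoids}

\begin{thmA}\label{thmB}
Let $f\neq0$ be a sum of $n$ sigmoids such that $\max a_j\leq K\min a_j$. Then $f$ has at most $CKn^3\log(2Kn)$ real zeros, counted with multiplicities.
\end{thmA}

\begin{proof}
Take $\lambda_j=0$ and $R_j=c_je^{b_j}T/(1+e^{b_j}T)$, and add $c_0$ to $R_1$. Then Theorem~\ref{thmA} applies with $d=n$ and $\Delta\leq Kn$.
\end{proof}

\begin{rem}[Unrestricted slopes]\label{rem:open}
We do not know whether the number of \emph{real} zeros is bounded by a polynomial in $n$ alone. One difficulty is that sigmoids can cancel across arbitrarily many scales, as in the identity
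\[
 \sum_{j=0}^{n-1}\frac{2^j}{1+e^{2^jx}}\ =\ \frac1{e^x-1}-\frac{2^n}{e^{2^nx}-1}.
\]
We also make no claim about upper bounds for more than one input.
\end{rem}

\subsection*{Failure of the linear rule}

Let $\alpha(n)$ be the inverse Ackermann function, which tends to infinity very slowly. The next result is proved in section~\ref{sec:envelopes}.

\begin{thmA}\label{thmC}
There is an absolute constant $c>0$ such that, for all sufficiently large $n$ and all $\epsilon>0$, some sum of at most $n$ sigmoids with slopes in $[1,1+\epsilon]$ changes sign at least $c\,n\,\alpha(n)$ times.
\end{thmA}

This should be compared with the bound $n$ for $\epsilon=0$. For fixed $K>1$, the largest number of zeros in Theorem~\ref{thmB} therefore lies between constant multiples of $n\alpha(n)$ and $n^3\log n$. Theorem~\ref{thmC} also refutes the order $O(n^m)$ in every dimension.

\begin{thmA}\label{thmD}
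For every $m\geq1$, there is a constant $c_m>0$ such that, for all sufficiently large $n$, there is a shallow network \eqref{eq:network} for which $\{F\geq0\}$ has at least $c_mn^m\alpha(n)$ compact connected components.
\end{thmA}

\begin{proof}
Let $s=\lfloor n/2m\rfloor$. By Theorem~\ref{thmC}, there is a sum $f$ of at most $2s$ sigmoids that takes nonzero values of alternating signs at points $t_0<\dots<t_N$, where $N\geq 2cs\,\alpha(2s)$. The function
\[
 h(y)\ =\ \prod_{j=1}^{s}(e^y-e^j)^2\ \Big/\ \prod_{j=1}^{2s}(e^y+j)
\]
is nonnegative and vanishes exactly at $1,\dots,s$. It is a sum of $2s$ sigmoids, by partial fractions and the identity $j/(e^y+j)=1-\sigma(y-\log j)$. Choose $\Gamma>0$ such that $\Gamma h(j+\frac12)$ exceeds the maximum of $f$ on $[t_0,t_N]$ for $j=0,\dots,s$, and put
\[
 F(x_1,\dots,x_m)\ =\ f(x_1)-\Gamma\big(h(x_2)+\dots+h(x_m)\big).
\]
This uses at most $n$ sigmoids.

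Let $0<r<N$ with $f(t_r)>0$, and let $j_2,\dots,j_m\in\{1,\dots,s\}$. Then $F$ is positive at $(t_r,j_2,\dots,j_m)$ and negative on the boundary of the box
\[
 [t_{r-1},t_{r+1}]\times\prod_{l=2}^m\big[j_l-\tfrac12,\,j_l+\tfrac12\big].
\]
So the interior of this box contains a compact component of $\{F\geq0\}$. There are at least $\frac12(N-2)s^{m-1}$ such boxes, and their interiors are disjoint. Since $\alpha(2s)\geq\alpha(n)-1$ for large $n$, the theorem follows.
\end{proof}

\subsection*{Products of binomials}

Koiran's real $\tau$-conjecture \cite{Koiran} predicted a polynomial bound for the number of real roots of a sum of products of sparse polynomials. It is false in general, cf.\ \cite[Cor.~5.2]{Frijio}. Theorem~\ref{thmA} shows that the prediction is correct for two products of binomials whose exponent gaps are comparable.

\begin{cor}
For $j=1,\dots,n$, let $B_j=u_jT^{p_j}+v_jT^{p_j+a_j}$ be a real binomial with $u_jv_j\neq0$ and $a_j\geq1$. Assume that $\max a_j\leq K\min a_j$, and let $0\leq r\leq n$. If
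\[
 P\ =\ B_1\cdots B_r+B_{r+1}\cdots B_n
\]
is not zero, then it has $O(Kn^3\log(2Kn))$ distinct real roots.
\end{cor}

\begin{proof}
As we may replace $T$ by $-T$, it suffices to count the positive roots. Let $h(x)$ be the quotient of the two products at $T=e^x$. If $h$ is constant, then $P$ is a constant multiple of one of the products and has at most $n$ positive roots. Otherwise,
\[
 \frac{h'(x)}{h(x)}\ =\ \sum_{j=1}^n\pm\Big(p_j+\frac{a_jv_je^{a_jx}}{u_j+v_je^{a_jx}}\Big)
\]
is a nonzero rational exponential sum with $d=n$ and $\Delta\leq Kn$. The functions $B_j(e^x)$ have at most $n$ real zeros in total, which cut $\R$ into at most $n+1$ intervals. By Rolle's theorem, $h'/h$ vanishes between any two solutions of $h=-1$ in the same interval. Now apply Theorem~\ref{thmA}.
\end{proof}

\subsection*{Exchange economies}

Consider an economy with two goods, priced at $p$ and $1$, and $n$ consumers with constant elasticities of substitution $s_j>0$. If consumer $j$ owns the bundle $(\omega_j,\omega_j')$, then the equilibrium prices are the positive solutions of
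\begin{equation}\label{eq:economy}
 \sum_{j=1}^n\Big(\frac{p\omega_j+\omega_j'}{p+\kappa_jp^{s_j}}-\omega_j\Big)\ =\ 0,
\end{equation}
where the constants $\kappa_j>0$ describe the preferences. See \cite{TW} for a survey on uniqueness and multiplicity of equilibria. If $s_j\leq\frac12$, which corresponds to a relative risk aversion of at least $2$, then the slopes are automatically comparable.

\begin{cor}
Assume that $s_j\leq\frac12$ for all $j$. Then either every price is an equilibrium, or there are $O(n^3\log(2n))$ equilibrium prices.
\end{cor}

\begin{proof}
Put $p=e^x$ and $a_j=1-s_j\in[\frac12,1)$. The fraction in \eqref{eq:economy} becomes
\[
 (\omega_j+\omega_j'e^{-x})\,\frac{e^{a_jx}}{e^{a_jx}+\kappa_j}.
\]
Thus Theorem~\ref{thmA} applies with $2n$ terms, $d=2n$ and $\Delta\leq4n+2$.
\end{proof}

\subsection*{Relation to earlier work}

The bounds for sigmoid networks with arbitrary real weights go back to Khovanskii's theory of fewnomials \cite{Khovanskii}; see Karpinski and Macintyre \cite{KM}, Bianchini and Scarselli \cite{BS}, and Gharesifard \cite{Gharesifard}. These bounds on zeros and Betti numbers are at least exponential in the number of neurons. The closest result to Theorem~\ref{thmB} that we know is due to Lezeau and Lotz \cite[section~4]{LL}. In any fixed input dimension, they obtain bounds that are polynomial in the width, provided that the first-layer weights are rational with bounded numerators over a common denominator. In that case the network is a rational function of $m$ exponentials. Theorem~\ref{thmB} is restricted to one input, but it needs no commensurability.

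Theorem~\ref{thmA} is an analogue of the classical zero estimates for exponential sums, cf.\ \cite{PS} and \cite{Tijdeman}. As in Tijdeman's work, we pass from a growth estimate to a count of zeros by Jensen's formula. Applied to the numerator of $f$, the classical estimates would give an exponential bound. The fact that a product of difference operators annihilates a sum of periodic functions is well known, see for instance \cite{LR}.

The combinatorial content of Theorem~\ref{thmC} is a theorem of Wiernik and Sharir \cite{WS}, which builds on work of Hart and Sharir \cite{HS}. The passage from a piecewise linear picture to signs of a function is the usual one from Viro's patchworking \cite{Viro}. What we add is that two sigmoids suffice to imitate a segment.

\section{Growth along vertical lines}\label{sec:growth}

In this section and the next, we fix a rational exponential sum $f\neq0$. We rescale $z$ so that $a=1$. Thus $a_j\geq1$ for all $j$. We write $D(z,r)$ for the closed disc of radius $r$ about $z$, and we put
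\[
 \rho=4\pi n,\qquad k=2n^2.
\]
Since $n\leq d\leq\Delta$, we have
\begin{equation}\label{eq:constants}
 k\leq\Delta\rho/6\qquad\text{and}\qquad 2d\leq\Delta\rho/6.
\end{equation}

\begin{df}
A \emph{center} of $f$ is a real number of the form $a_j^{-1}\log|t|$, where $t\in\C\setminus\{0\}$ is a pole of $R_j$. A real number $x$ is \emph{admissible} if its distance from every center is at least $1$. For admissible $x$, we define
\[
 A(x)\ =\ \max_{|y|\leq\rho}|f(x+iy)|.
\]
\end{df}

There are at most $d$ centers, and the real part of every pole of a summand of $f$ is a center. As $f\neq0$, we have $A(x)>0$. We are going to show that the single number $A(x)$ controls $f$ everywhere, however much cancellation there is between the summands.

\begin{lemma}\label{lem:vertical}
If $x$ is admissible, then $|f(x+iy)|\leq2^k\,|1+iy/\rho|^k\,A(x)$ for all $y\in\R$.
\end{lemma}

\begin{proof}
Let $M(Y)=\max_{|y|\leq Y}|f(x+iy)|$, and fix $Y\geq\rho$. The interval $[Y/2n,\,Y/n]$ has length at least $2\pi$, so it contains an integer multiple $h_j$ of $2\pi/a_j$. The operator
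\[
 \varphi(z)\ \longmapsto\ \varphi(z)-e^{i\lambda_jh_j}\varphi(z-ih_j)
\]
annihilates the $j$-th summand of $f$. These $n$ operators commute, so their product annihilates $f$. Expanding the product yields
\[
 |f(x+iy)|\ \leq\ \sum_{\emptyset\neq S\subset\{1,\dots,n\}}|f(x+iy-ih_S)|,\qquad\text{where }h_S=\sum_{j\in S}h_j.
\]
Here $Y/2n\leq h_S\leq Y$. If $Y\leq Y'<y\le Y'+Y/2n$, then $0<y-h_S\leq Y'$, and therefore $|f(x+iy)|\leq2^nM(Y')$. The same argument with $-h_j$ in place of $h_j$ applies to negative $y$. We conclude that $M(Y'+Y/2n)\leq2^nM(Y')$ for all $Y'\geq Y$.

Applying this $2n$ times gives $M(2Y)\leq2^kM(Y)$. By iteration, $M(Y)\leq(2Y/\rho)^kM(\rho)$ for all $Y\geq\rho$, which proves the lemma.
\end{proof}

To move in the horizontal direction, we clear denominators. Let
\[
 Q(z)=\prod_{j}\prod_{t}\big(1-e^{a_jz}/t\big),\qquad q(x)=\prod_j\prod_t\max\big\{1,\,e^{a_jx}/|t|\big\},
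\]
where $t$ runs through the nonzero finite poles of $R_j$, with multiplicities. Then $g=fQ$ is a finite linear combination of exponentials $e^{\lambda z}$ with $\lambda\in[-\Delta,\Delta]$. It may have exponentially many terms, but their number will play no role. Every zero of $f$ is a zero of $g$ of at least the same multiplicity.

If $x$ is admissible, then each of the numbers $e^{a_jx}/|t|$ is either at least $e$ or at most $1/e$. Consequently,
\begin{equation}\label{eq:Q}
 2^{-d}q(x)\ \leq\ |Q(x+iy)|\ \leq\ 2^dq(x)\qquad\text{for all }y\in\R.
\end{equation}
Moreover, $q(x)\leq e^{\Delta|x-x'|}q(x')$ for all real $x$ and $x'$.

\begin{prop}\label{prop:growth}
Let $x$ be admissible. For every $z\in\C$, we have
\begin{equation}\label{eq:g}
 |g(z)|\ \leq\ 2^{k+d}q(x)A(x)\Big(1+\frac{|z-x|}\rho\Big)^ke^{\Delta|\Re z-x|}.
\end{equation}
If $\Re z$ is admissible as well, then
\begin{equation}\label{eq:f}
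 |f(z)|\ \leq\ 2^{k+2d}A(x)\Big(1+\frac{|z-x|}\rho\Big)^ke^{2\Delta|\Re z-x|}.
\end{equation}
\end{prop}

\begin{proof}
The function $g(z)\,e^{-\Delta(z-x)}\big(1+(z-x)/\rho\big)^{-k}$ is holomorphic and bounded on the half-plane $\Re z\geq x$. By Lemma~\ref{lem:vertical} and \eqref{eq:Q}, its modulus is at most $2^{k+d}q(x)A(x)$ on the boundary line. The Phragm\'en--Lindel\"of principle extends this bound to the half-plane. The half-plane $\Re z\leq x$ is treated symmetrically, which proves \eqref{eq:g}. Dividing by $Q(z)$ and using \eqref{eq:Q} at $\Re z$ gives \eqref{eq:f}.
\end{proof}

For $r\geq\rho$, the inequalities \eqref{eq:constants} imply that
\begin{equation}\label{eq:factor}
 2^{k+2d}(1+5r/\rho)^k\ \leq\ \exp(k+2d+5kr/\rho)\ \leq\ e^{2\Delta r}.
\end{equation}

\begin{cor}\label{cor:disc}
If $x$ is admissible and $r\geq\rho$, then $f$ has at most $11\Delta r$ zeros in $D(x,r)$.
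\end{cor}

\begin{proof}
Choose $z_0=x+iy_0$ with $|y_0|\leq\rho$ and $|f(z_0)|=A(x)$. Then $|g(z_0)|\geq2^{-d}q(x)A(x)$. By \eqref{eq:g} and \eqref{eq:factor}, we have $|g|\leq e^{7\Delta r}|g(z_0)|$ on $D(x,5r)$, which contains $D(z_0,4r)$. By Jensen's formula, $g$ has at most $7\Delta r/\log2$ zeros in $D(z_0,2r)$, and this disc contains $D(x,r)$.
\end{proof}

\section{Zeros in a horizontal strip}\label{sec:zeros}

We now prove Theorem~\ref{thmA}. Corollary~\ref{cor:disc} takes care of the zeros near the centers. However, the centers can be arbitrarily far apart, and between them we need a bound that does not depend on length. We obtain it by comparing $f$ with an exponential sum that has few terms.

A \emph{gap} is a connected component of the complement of the set of centers in $\R$. For a gap $I$ and $L>0$, let $I_L$ be the set of points of $I$ whose distance from every center is at least $L$.

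\begin{prop}\label{prop:approx}
For every gap $I$, there is an exponential sum $E(z)=\sum_\lambda e_\lambda e^{\lambda z}$ with at most $33n\Delta$ terms, whose exponents $\lambda$ lie in $[-16\Delta,16\Delta]$, such that
\[
 |f(z)-E(z)|\ \leq\ e^{-\Delta L}A(x)
\]
whenever $L\geq12\rho$, $x\in I_L$ and $z\in D(x,5\rho)$.
\end{prop}

\begin{proof}
The Laurent expansions of the $R_j$ yield a series $f(z)=\sum_\lambda c_\lambda e^{\lambda z}$ that converges absolutely for $\Re z\in I$. Its exponents lie in the union of the progressions $\lambda_j+a_j\Z$. At most $n(32\Delta+1)\leq33n\Delta$ of them lie in $[-16\Delta,16\Delta]$.

We truncate this series smoothly. Let $\delta=8\Delta/(k+1)$. Let $\theta$ be the distribution function of $8\Delta+U_0+\dots+U_k$, where the $U_l$ are independent and uniformly distributed on $[0,\delta]$. Then $\theta(\lambda)=0$ for $\lambda\leq8\Delta$ and $\theta(\lambda)=1$ for $\lambda\geq16\Delta$. Therefore
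\[
 E(z)\ =\ \sum_\lambda\big(1-\theta(\lambda)-\theta(-\lambda)\big)\,c_\lambda e^{\lambda z}
\]
has the required form. For $\Re s>0$, the Laplace transform of $\theta$ is
\[
 \Theta(s)\ =\ \frac{e^{-8\Delta s}}{s}\Big(\frac{1-e^{-\delta s}}{\delta s}\Big)^{k+1}.
\]

Let $L$, $x$ and $z$ be as in the statement, and let $\Re s=L/2$. Then $|\Re(z\pm s)-x|\leq5\rho+L/2\leq L-1$, so $\Re(z\pm s)$ is an admissible point of $I$. Since $\Theta$ is integrable on the line $\Re s=L/2$, we may apply the inversion formula term by term. We find that
\begin{equation}\label{eq:perron}
 f(z)-E(z)\ =\ \frac1{2\pi i}\int_{\Re s=L/2}\big(f(z+s)+f(z-s)\big)\,\Theta(s)\,ds.
\end{equation}
On this line, $|s|\geq6\rho$, and hence $1+|z\pm s-x|/\rho\leq2|s|/\rho$. Thus \eqref{eq:f} gives
\[
 |f(z\pm s)|\ \leq\ 4^d\,A(x)\,\big(4|s|/\rho\big)^k\,e^{2\Delta L}.
\]
On the other hand, $\delta\rho=32\pi n\Delta/(2n^2+1)\geq8$, so that
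\[
 |\Theta(s)|\ \leq\ \frac{e^{-4\Delta L}}{|s|}\Big(\frac2{\delta|s|}\Big)^{k+1}\ \leq\ \frac{e^{-4\Delta L}}{|s|}\Big(\frac{\rho}{4|s|}\Big)^{k+1}.
\]
The integral of $|s|^{-2}$ along the line equals $2\pi/L$. It follows that the modulus of \eqref{eq:perron} is at most $(\rho/2L)\,4^de^{-2\Delta L}A(x)$, which is less than $e^{-\Delta L}A(x)$.
\end{proof}

We need two standard facts. The first is the upper bound in a theorem of P\'olya and Szeg\H{o}, cf.\ \cite[Part~III, Problem~206.2]{PS}.

\begin{lemma}\label{lem:polya}
A nonzero exponential sum with at most $N$ terms, complex coefficients, and real exponents in an interval of length $W$ has at most $N-1+WH/2\pi$ zeros, counted with multiplicities, in a closed horizontal strip of height $H$. \qed
\end{lemma}

The second is a minimum modulus estimate, whose short proof we recall.

\begin{lemma}\label{lem:minimum}
Let $E$ be an entire function such that $E(z_0)\neq0$ and $|E|\leq e^B|E(z_0)|$ on $D(z_0,4\rho)$. Let $0<\eta\leq1$. If $w\in D(z_0,2\rho)$ has distance at least $\eta$ from every zero of $E$, then
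\[
 |E(w)|\ \geq\ \big(\eta/14\rho\big)^{4B}\,|E(z_0)|.
\]
\end{lemma}

\begin{proof}
Let $\Omega$ be the open disc of radius $3\rho$ about $z_0$. By Jensen's formula, $E$ has at most $B/\log(4/3)\leq4B$ zeros in $\Omega$. Write $E=bG$, where $b$ is the Blaschke product of $\Omega$ with these zeros. Each factor of $b$ has modulus at least $\eta/5\rho$ at $w$. The function $B+\log|E(z_0)|-\log|G|$ is harmonic and nonnegative on $\Omega$, and it is at most $B$ at $z_0$. By Harnack's inequality, it is at most $5B$ at $w$. Hence $|G(w)|\geq e^{-4B}|E(z_0)|$, and it remains to note that $5e<14$.
\end{proof}

We now fix the parameters
\[
 M=54n\Delta,\qquad\eta=\frac1{8M},\qquad L=53\rho\log(14\rho/\eta).
\]
Note that $L\geq12\rho$ and $L=O(n\log(2\Delta))$.

\begin{prop}\label{prop:gap}
For every gap $I$, the function $f$ has at most $M$ zeros $\zeta$ with $\Re\zeta\in I_L$ and $|\Im\zeta|\leq1$, counted with multiplicities.
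\end{prop}

\begin{proof}
We may assume that $I_L$ is not empty. Let $E$ be as in Proposition~\ref{prop:approx}. We first claim that
\begin{equation}\label{eq:rouche}
 |f(w)-E(w)|\ <\ |E(w)|
\end{equation}
whenever $x\in I_L$, $w\in D(x,2)$, and $w$ has distance at least $\eta$ from every zero of $E$.

To see this, choose $z_0=x+iy_0$ with $|y_0|\leq\rho$ and $|f(z_0)|=A(x)$. By \eqref{eq:f} and \eqref{eq:factor}, we have $|f|\leq e^{12\Delta\rho}A(x)$ on $D(x,5\rho)$. By Proposition~\ref{prop:approx}, we have $|E|\leq2e^{12\Delta\rho}A(x)$ on this disc, and $|E(z_0)|\geq A(x)/2$. In particular, $E\neq0$. Thus Lemma~\ref{lem:minimum} applies with $B=13\Delta\rho$, and
\[
 |E(w)|\ \geq\ \tfrac12\big(\eta/14\rho\big)^{52\Delta\rho}A(x)\ >\ e^{-\Delta L}A(x)\ \geq\ |f(w)-E(w)|,
\]
as claimed.

By Lemma~\ref{lem:polya}, $E$ has at most $33n\Delta+64\Delta/\pi\leq M$ zeros in the strip $|\Im z|\leq2$. Let $U$ be the union of the open discs of radius $\eta$ about these zeros. Every connected component of $U$ has diameter at most $2\eta M=\frac14$.

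Let $\zeta$ be a zero of $f$ as in the statement, and put $x=\Re\zeta$. Since \eqref{eq:rouche} fails at $\zeta$, this point lies in a component $V$ of $U$. The boundary of $V$ is contained in $D(x,\frac54)$ and is disjoint from $U$. So it has distance at least $\eta$ from all zeros of $E$, including those outside the strip $|\Im z|\leq2$. By \eqref{eq:rouche} and Rouch\'e's theorem, $f$ and $E$ have equally many zeros in $V$. Summing over the components that arise in this way proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
A vertical translation changes only the coefficients of the $R_j$, so it suffices to treat the strip $|\Im z|\leq1$.

The set of real numbers within distance $L$ of a center is a disjoint union of closed intervals $J$, of total length at most $2dL$. Each $J$ has length $|J|\geq2L\geq\rho$, and its endpoints are admissible. The part of the strip over $J$ lies in the disc of radius $2|J|$ about an endpoint of $J$. By Corollary~\ref{cor:disc}, it contains at most $22\Delta|J|$ zeros.

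Every other real number lies in $I_L$ for one of the at most $d+1$ gaps $I$. By Proposition~\ref{prop:gap}, the number of zeros in the whole strip is therefore at most
\[
 44\Delta dL+(d+1)M\ =\ O\big(nd\Delta\log(2\Delta)\big).\qedhere
\]
\end{proof}

\section{Upper envelopes of segments}\label{sec:envelopes}

It remains to prove Theorem~\ref{thmC}.

\medskip

The graph of $\log|ce^{ax}|$ is a line, and the upper envelope of $s$ lines has at most $s$ pieces. This is the geometric counterpart of Descartes' rule. Segments behave differently, since a segment can reappear on the envelope after a higher one has ended.

By a \emph{segment}, we mean the graph of an affine function $\ell_j$ over an interval $[u_j,v_j]$. Given finitely many segments, we say that the $j$-th one is \emph{on top} at $x$ if $x$ is not an endpoint of any of the intervals, $x\in(u_j,v_j)$, and $\ell_j(x)>\ell_l(x)$ for all $l\neq j$ with $x\in(u_l,v_l)$. We use the main result of \cite{WS} in the following form.

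\begin{thm}[Wiernik and Sharir]\label{thm:WS}
There is a constant $c'>0$ with the following property. For every large $s$, there are $s$ segments, points $x_1<\dots<x_N$ with $N\geq c's\,\alpha(s)$, and indices $j(1),\dots,j(N)$ such that the segment $j(r)$ is on top at $x_r$ for all $r$, and $j(r)\neq j(r+1)$ for all $r<N$. \qed
\end{thm}

The next lemma uses one sigmoid for each end of a segment. The two have the same slope, and their leading terms cancel to the left of the segment.

\begin{lemma}\label{lem:segment}
Let $u<v$, let $t>0$, and let $\mu$ be an affine function of slope $a>0$. Put
\[
 \varphi(x)\ =\ e^{t\mu(v)}\sigma\big(ta(x-v)\big)-e^{t\mu(u)}\sigma\big(ta(x-u)\big).
\]
Then $\varphi(x)=e^{t\mu(x)}\chi(x)$, where $0<\chi(x)<1$. If $x\in(u,v)$, then $\chi(x)\to1$ as $t\to\infty$. If $x$ has distance at least $\gamma>0$ from $[u,v]$, then $\chi(x)\leq e^{-ta\gamma}$.
\end{lemma}

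\begin{proof}
Since $\mu(v)+a(x-v)=\mu(x)=\mu(u)+a(x-u)$, we have
\[
 \chi(x)\ =\ \frac1{1+e^{ta(x-v)}}-\frac1{1+e^{ta(x-u)}}.
\]
This implies the first two assertions, and also that $\chi(x)\leq\min\{e^{-ta(x-v)},\,e^{ta(x-u)}\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
We may assume that $\epsilon\leq1$. Apply Theorem~\ref{thm:WS} with $s=\lfloor n/2\rfloor$, and let $\gamma>0$ be the least distance between a point $x_r$ and an endpoint $u_j$ or $v_j$. Multiplying all $\ell_j$ by the same positive number does not affect which segment is on top. So we may assume that the slopes $\ell_j'$ satisfy $|\ell_j'|\leq\epsilon/3$, and that $|\ell_j(x_r)|\leq\gamma/8$ for all $j$ and $r$.

Let $\mu_j(x)=x+\ell_j(x)$. The slopes $a_j$ of these functions are at least $\frac12$, and their ratios are at most $(3+\epsilon)/(3-\epsilon)\leq1+\epsilon$. Let $\varphi_j$ be the function that Lemma~\ref{lem:segment} attaches to $\mu_j$ and $[u_j,v_j]$.

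Fix $r$, and let $t\to\infty$. Then $\varphi_{j(r)}(x_r)$ is asymptotic to $\exp(t\mu_{j(r)}(x_r))$. Let $l\neq j(r)$. If $x_r\in(u_l,v_l)$, then $\varphi_l(x_r)\leq\exp(t\mu_l(x_r))$ and $\mu_l(x_r)<\mu_{j(r)}(x_r)$. Otherwise,
\[
 \varphi_l(x_r)\ \leq\ \exp\big(t\mu_l(x_r)-t\gamma/2\big)\ \leq\ \exp\big(t\mu_{j(r)}(x_r)-t\gamma/4\big).
\]
In both cases, $\varphi_l(x_r)/\varphi_{j(r)}(x_r)\to0$. Hence we can fix $t$ so large that, for every choice of signs $\beta_j\in\{\pm1\}$ and every $r$, the function $f=\sum_j\beta_j\varphi_j$ has the sign $\beta_{j(r)}$ at $x_r$.

If the $\beta_j$ are chosen independently and uniformly at random, then $\beta_{j(r)}\neq\beta_{j(r+1)}$ with probability $\frac12$. So for some choice, $f$ changes sign at least $(N-1)/2$ times, and this exceeds a constant multiple of $n\alpha(n)$. The function $f$ is a sum of $2s\leq n$ sigmoids with slopes $ta_j$. After rescaling $x$, these slopes lie in $[1,1+\epsilon]$.
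\end{proof}

\end{document}
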